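\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Spherical waves of the Dirac field in a Coulomb potential on de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dirac equation in the field of a point charge is solved in the spherical moving frame of de Sitter spacetime, for any mass and any subcritical coupling. Two systems of spherical waves are constructed, normalized in the scales of the energy and of a conserved scalar momentum. Both are proved to be complete on the whole expanding universe, and the second reduces to the known free waves when the charge is removed. The poles of the energy waves give the spectrum of a hydrogen-like atom. For a small Hubble constant each Sommerfeld level becomes a single resonance, whose leading shift and width, including the pre-exponential factor, are obtained in closed form.

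Pacs: 04.62.+v, 03.65.Pm
\end{abstract}

\newpage

The free Dirac equation on the de Sitter spacetime of Hubble constant $\omega$ admits spherical wave solutions both in static and in moving charts. The static ones go back to Otchik \cite{OT} and the moving ones to Shishkin \cite{SHI}.

Cot\u aescu, Racoceanu and Crucean \cite{CRC} identified the continuous parameter of Shishkin's waves with the scalar momentum and normalized them in that scale. Free waves were later given on other spatially flat universes \cite{C20} and around a global monopole \cite{AB}. Ref.~\cite{C20} also contains free spherical waves of given energy, but leaves an integration constant undetermined and does not relate them to the momentum waves. Recently Yagdjian \cite{Y} propagated hydrogen-like initial data with the free equation, noting that the wave functions and spectrum of the atom in the expanding universe remain unknown.

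Indeed, for a massive Dirac particle the Coulomb field has been treated only approximately. Scattering and pair production were computed in the Born approximation \cite{CR}, and curvature shifts of atomic levels by perturbation theory \cite{PA}. Volovik \cite{VO} found the nonrelativistic ionization exponent $\exp(-\pi E_b/\omega)$, where $E_b$ is the binding energy, without its prefactor. Veko et al.\ \cite{VE} studied the scalar atom semiclassically and reduced the Dirac problem to an equation with eight singular points. We know of no complete normalized system of massive Dirac--Coulomb waves on this background.

In this letter we construct such systems, containing the result of \cite{CRC} as the case of zero charge, and deduce from them the levels and lifetimes of the atom. Several of the tools are borrowed. We apply Stone's formula across a horizon, as Finster and R\"oken did for black holes \cite{FR}. We label solutions by their radiation field \cite{FRI} and continue them around the horizon as in \cite{DR}. The widths follow from the Wronskian and flux scheme of Ashbaugh and Harrell \cite{AH}, recently used for gravitational atoms \cite{PAC}.

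Consider the chart $\{t,r,\theta,\phi\}$ with $ds^2=dt^2-e^{2\omega t}d\vec x^{\,2}$ and the conformal time $t_c=-e^{-\omega t}/\omega$. By conformal invariance, the Maxwell potential of a charge at the origin is proportional to $dt_c/r$. In the Cartesian gauge the Dirac equation is therefore
\begin{equation}\label{dirac}
\Big(i\gamma^0\partial_t+ie^{-\omega t}\gamma^i\partial_i+\frac{3i\omega}{2}\gamma^0
+\frac{Ze^{-\omega t}}{r}\gamma^0\Big)\psi=m\psi .
\end{equation}
Here $Z$ is the nuclear charge number times the fine structure constant, and we assume $|Z|<1$. (The variant posed in \cite{Y}, where the potential lacks the factor $e^{-\omega t}$, is not considered here.) The nucleus is an external source and radiative corrections are ignored.

The momentum is no longer conserved, but $H=i\partial_t-i\omega r\partial_r$ and the angular operators $\vec J^{\,2},K,J_3$ still are. Let $\Phi^\pm_{m_j,\kappa}$ be the spherical spinors \cite{TH}, with $\kappa=\pm(j+\frac12)$, and put
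\begin{equation}\label{ansatz}
\psi=\frac{e^{-3\omega t/2}}{r}\big[f^+\Phi^+_{m_j,\kappa}+f^-\Phi^-_{m_j,\kappa}\big],\qquad
f=\frac{F(t,x)}{\sqrt{|t_c|}},\qquad x=\frac{r}{|t_c|}.
\end{equation}
The squared relativistic norm is $\int|f|^2dr=\int|F|^2dx$, and the horizon lies at $x=1$. Since the spherical spinors are complete, we may work at fixed $\kappa$ and $m_j$. With $k=m/\omega$, Eq.~(\ref{dirac}) becomes $i\partial_tF=\omega hF$, where
\begin{equation}
h=-i\sigma_2\partial_x+\frac{\kappa}{x}\sigma_1+k\sigma_3-\frac Zx-i\Big(x\partial_x+\frac12\Big)
\end{equation}
represents $H/\omega$. We write doublets as $(u,v)$, with $u=(F^+-iF^-)/\sqrt2$ and $v=(F^++iF^-)/\sqrt2$. The eigenvalue problem for the energy $E=\omega\epsilon$ then reads
\begin{equation}\label{sys}
\begin{aligned}
(x+1)u'&=\big[i(\epsilon+Z/x)-\tfrac12\big]u-(ik+\kappa/x)v,\\
(x-1)v'&=\big[i(\epsilon+Z/x)-\tfrac12\big]v-(ik-\kappa/x)u.
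\end{aligned}
\end{equation}
Green's identity takes the form
\begin{equation}\label{green}
F_1^\dagger hF_2-(hF_1)^\dagger F_2=-i[F_1,F_2]',\quad
[F_1,F_2]=(x+1)\bar u_1u_2+(x-1)\bar v_1v_2 .
\end{equation}
In particular, the current $I=[F,F]$ of a solution obeys $I'=-2\,{\rm Im}\,\epsilon\,|F|^2$.

Let $\gamma=\sqrt{\kappa^2-Z^2}$. The solution regular at the origin is
\begin{equation}
R_\epsilon(x)=x^\gamma\sum_{n\ge0}(u_n,v_n)x^n,\qquad u_0=-\frac{\gamma+iZ}{\kappa},\quad v_0=1,
\end{equation}
where
\begin{equation}\label{rec}
\begin{aligned}
(n+\gamma-iZ)u_n+\kappa v_n&=-(n+\gamma-\tfrac12-i\epsilon)u_{n-1}-ikv_{n-1},\\
\kappa u_n+(n+\gamma+iZ)v_n&=(n+\gamma-\tfrac12-i\epsilon)v_{n-1}+iku_{n-1}.
\end{aligned}
\end{equation}
The determinant on the left is $n(n+2\gamma)$, so $R_\epsilon$ is entire in $\epsilon$. At the horizon the exponents are $0$ and
\begin{equation}
\rho=-\tfrac12+i(\epsilon+Z).
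\end{equation}
For $\rho\notin\mathbb Z$ we thus have, on $0<x<1$,
\begin{equation}\label{conn}
R_\epsilon=A(\epsilon)(1-x)^\rho\,Y_\epsilon(x)+B(\epsilon)X_\epsilon(x).
\end{equation}
Here $X_\epsilon$ and $(1-x)^\rho Y_\epsilon$ solve (\ref{sys}), the doublets $X_\epsilon,Y_\epsilon$ are analytic for $x>0$, $Y_\epsilon(1)=(0,1)$, and the first component of $X_\epsilon(1)$ is $1$. All these quantities are holomorphic in $\epsilon$.

The only other singularity on $|x|=1$ is $x=-1$. Its exponents are $0$ and $\rho-2iZ$, the latter with eigenvector $(1,0)$, so that $v$ is less singular there by one power. Darboux's method \cite{OL,SS} then expresses $A$ through the recurrence,
\begin{equation}\label{A}
A(\epsilon)=\Gamma(-\rho)\lim_{n\to\infty}n^{\rho+1}v_n .
\end{equation}
For example, when $Z=0$, Eq.~(\ref{rec}) gives $u_n=(-1)^{n+1}v_n\,{\rm sgn}\,\kappa$ and $v_{2l}=(d_+)_l(d_-)_l/[l!\,(\gamma+\frac12)_l]$, with $2d_\pm=\gamma+1-i\epsilon\pm(\frac12+ik\,{\rm sgn}\,\kappa)$. Hence
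\begin{equation}\label{A0}
A(\epsilon)\big|_{Z=0}=2^{\frac12+i\epsilon}\,
\frac{\Gamma(\gamma+\frac12)\Gamma(\frac12-i\epsilon)}{\Gamma(d_+)\Gamma(d_-)} .
\end{equation}

For any $Z$ and real $\epsilon$ the current of $R_\epsilon$ vanishes. Evaluating it at $x\to1$ gives $|A|^2=2|B|^2$, so neither coefficient has real zeros. We can therefore define, on the whole half-line,
\begin{equation}\label{Ew}
F^1_\epsilon=\frac{1}{\sqrt{2\pi}}\Big[(1-x)_+^\rho Y_\epsilon+\frac BA X_\epsilon\Big],\qquad
F^2_\epsilon=\frac{1}{\sqrt{2\pi}}\,(x-1)_+^\rho Y_\epsilon ,
\end{equation}
where $x_+^\rho$ vanishes for $x<0$. Both solve (\ref{sys}) as distributions across the horizon, because $u$ and $(x-1)v$ are continuous there.

To normalize these waves we first show that $h$ is essentially self-adjoint on the smooth doublets which vanish for large $x$ and are multiples of $x^\gamma(u_0,v_0)$ near zero. This is the usual choice in the Coulomb problem. Let $h^*F=\epsilon F$, with $0<|{\rm Im}\,\epsilon|<\frac12$. Then $u$ is continuous at $x=1$. The boundary form (\ref{green}) at the origin excludes the solution of order $x^{-\gamma}$, so $I(0)=0$.

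If ${\rm Im}\,\epsilon>0$, then $|1-x|^\rho$ is not square integrable, and $F$ is a multiple of $X_\epsilon$. The identity $2|u(1)|^2=-2\,{\rm Im}\,\epsilon\int_0^1|F|^2dx$ forces $F=0$. If ${\rm Im}\,\epsilon<0$, then $I$ is continuous and nondecreasing. A nonzero $F$ would satisfy $|F|^2\ge I/(x+1)\ge{\rm const}/x$ at infinity and would not be square integrable. Thus both deficiency indices vanish, and no boundary condition is needed at the horizon.

Now take a smooth doublet $g$ with compact support avoiding $0$ and $1$, and let $z=\epsilon-i\delta$, with $\epsilon$ real and $\delta\ge0$ small. For $x>1$ choose the solution of $(h-z)F=g$ that vanishes at large $x$. For $x<1$ take the one that vanishes near zero, and add the multiple of $R_z$ which makes $u$ continuous. This is possible since $B(z)\ne0$. Near the horizon,
\begin{equation}
F=c_1(1-x)_+^\rho Y_z+c_2(x-1)_+^\rho Y_z+c_0X_z,\qquad {\rm Re}\,\rho=\delta-\tfrac12,
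\end{equation}
with coefficients continuous in $z$. For $\delta>0$ this is $(h-z)^{-1}g$, and $\delta\|F\|^2\to\frac12(|c_1|^2+|c_2|^2)$ as $\delta\to0$, locally uniformly in $\epsilon$. For $\delta=0$, Eq.~(\ref{green}) gives
\begin{equation}
\langle F^\alpha_\epsilon,g\rangle=i\,[F^\alpha_\epsilon,F]\Big|^{1+0}_{1-0}=\frac{ic_\alpha}{\sqrt{2\pi}},
\qquad\alpha=1,2.
\end{equation}
By Stone's formula the spectral measure of $g$ is the weak limit of $(\delta/\pi)\|F\|^2d\epsilon$. It is therefore absolutely continuous, with density $\sum_\alpha|\langle F^\alpha_\epsilon,g\rangle|^2$.

Consequently $g\mapsto\langle F^\alpha_\epsilon,g\rangle$ extends to an isometry into $L^2(\mathbb R,\mathbb C^2)$ which turns $h$ into multiplication by $\epsilon$. Its range is invariant under bounded functions of $\epsilon$. A vector orthogonal to the range would thus give, for almost every $\epsilon$, a vanishing combination of the independent solutions (\ref{Ew}). Hence the map is onto. We conclude that {\em the energy waves
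\begin{equation}\label{fE}
f^\alpha_\epsilon(t,r)=e^{iZ\omega t}|t_c|^\rho F^\alpha_\epsilon(x),\qquad
\langle f^\alpha_\epsilon,f^{\alpha'}_{\epsilon'}\rangle=\delta_{\alpha\alpha'}\delta(\epsilon-\epsilon'),
\end{equation}
form a complete orthonormal system. In each partial wave the spectrum of $H$ is the real line, absolutely continuous and of multiplicity two.} In particular there are no bound states, as is also the case around de Sitter black holes \cite{BC}.

The function $A$ normalizes the static modes as well. For $x<1$ put $x=\tanh s$, where $y=s/\omega$ is the radial coordinate of the static chart, and
\begin{equation}
G=(U,V)=e^{iZs}(\cosh s)^{i\epsilon}\big(\sqrt{1+x}\,u,\sqrt{1-x}\,v\big).
\end{equation}
In the components $G^\pm$, related to $U,V$ as $F^\pm$ are to $u,v$, Eq.~(\ref{sys}) becomes $H_\omega G=EG$ with
\begin{equation}\label{stat}
H_\omega=-i\sigma_2\partial_y+\frac{\kappa\omega}{\sinh\omega y}\sigma_1
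+\frac{m}{\cosh\omega y}\sigma_3-Z\omega\coth\omega y .
\end{equation}
As ${\rm Re}\,s\to\infty$, the second term of (\ref{conn}) turns into an outgoing wave proportional to $e^{i(\epsilon+Z)s}(1,0)$, and the first into $2^{iZ}Ae^{-i(\epsilon+Z)s}(0,1)$. The preceding argument applies with a single coefficient $c$, that of the tail $c\,e^{-i(z+Z)s}(0,1)$ of the resolvent. It shows that the images $G_\epsilon$ of $R_\epsilon$, divided by $\sqrt{2\pi}\,|A|$, are complete and orthonormal in $L^2(ds)$. With (\ref{A0}), this supplies the static normalization regarded as inaccessible in \cite{CRC}.

We shall need the outgoing wave in two limits, both covered by the following Liouville--Green estimate (cf.\ \cite{OL}). Below, $C$ and $C'$ are positive constants independent of the small parameter $\eta$. Take a path coming from infinity with $-d\,{\rm Re}\,s\ge|ds|/C$, and suppose that on its part ${\rm Re}\,s\ge C\eta$ we have
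\begin{equation}\label{LG}
\frac{d\Theta}{ds}=\begin{pmatrix}iS'&b_1\\ b_2&-iS'\end{pmatrix}\Theta,\qquad
|b_{1,2}|\le\frac{C}{\sinh{\rm Re}\,s},\qquad {\rm Re}(i\,dS)\ge\frac{|ds|}{C\eta}.
\end{equation}
Setting $\Theta=e^{iS}(\chi_1,\chi_2)$, we solve
\[
\chi_1=1+\int_\infty^sb_1\chi_2\,ds',\qquad
\chi_2=\int_\infty^se^{2i[S(s')-S(s)]}b_2\chi_1\,ds'.
\]
The second integral is at most $C^2\eta\sup|\chi_1|/\sinh{\rm Re}\,s$, and the first is then at most $C^4\eta\sup|\chi_1|/{\rm Re}\,s$. Iteration converges for ${\rm Re}\,s\ge C'\eta$ and yields a solution
\begin{equation}\label{LG2}
\Theta=e^{iS}\big[(1,0)+O(\eta/{\rm Re}\,s)\big],
\end{equation}
holomorphic in any parameter on which the system depends holomorphically.

The first limit is that of large $\epsilon$ in the sectors $|\arg(\pm\epsilon)|\le\pi/8$. The system for $(U,V)$ has the form (\ref{LG}) on the rays $\arg s=\pm\pi/4$, with $\eta=1/|\epsilon|$ and $S=\epsilon s+Z\ln(2\sinh s)$. The solution (\ref{LG2}) decays at the infinite end of the ray, so it is the outgoing wave, and its Wronskian with $G_\epsilon$ equals $2^{iZ}A$.

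In the variable $\zeta=\pm\epsilon s$ the system tends to the flat massless Coulomb system of energy $\pm1$, and $(\pm\epsilon)^\gamma G_\epsilon$ tends to its regular solution. By (\ref{LG2}), $(\pm\epsilon)^{iZ}\Theta$ tends to the solution which behaves as $(2\zeta)^{iZ}e^{\pm i\zeta}(1,0)$ for $\pm{\rm Im}\,\zeta>0$. This recessive behaviour persists on the positive axis \cite{OL}. There the second limit carries a nonzero current and the first does not, so they are independent. Hence, for some $L>1$,
\begin{equation}\label{low}
|A(\epsilon)|\ge C^{-1}|\epsilon|^{-\gamma}\qquad{\rm for}\quad|\epsilon|\ge L,\quad|\arg(\pm\epsilon)|\le\pi/8 .
\end{equation}

We can now find the observable that replaces the scalar momentum. To the solution $f=\sum_\alpha\int a_\alpha f^\alpha_\epsilon\,d\epsilon$ we associate the profile
\begin{equation}\label{prof}
\xi(w)=\frac1{\sqrt{2\pi}}\int\big[a_1(\epsilon)(-w)_+^\rho+a_2(\epsilon)w_+^\rho\big]d\epsilon .
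\end{equation}
By the Mellin--Plancherel theorem, $f\mapsto\xi$ is unitary onto $L^2(\mathbb R)$. The profile is the wave that comes in from the remote past:
\begin{equation}\label{past}
\lim_{t\to-\infty}\big\|f(t,r)-e^{iZ\omega t}\big(0,\xi(r+t_c)\big)\big\|=0 .
\end{equation}
Indeed, at fixed $w=r+t_c\ne0$ we have $x=1+w/|t_c|\to1$, and the term with $X_\epsilon$ in (\ref{fE}) is $O(|t_c|^{-1/2})$. For compactly supported $a_\alpha$ this gives locally uniform, hence weak, convergence. Equality of the norms makes it strong, and density gives the general case.

We define $\mathcal P$ as the operator acting on profiles as $i\partial_w$. It is self-adjoint and conserved. Since $H$ acts as $-i\omega(w\partial_w+\frac12)-Z\omega$, the de Sitter rule $[H,\mathcal P]=i\omega\mathcal P$ survives in the Coulomb field. Our aim is to write down the common eigenspinors of $\{\mathcal P,\vec J^{\,2},K,J_3\}$.

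Let $\mathcal C$ be the contour, oriented from left to right, formed by $[-L,L]$ and the two rays leaving its ends outwards at the angle $\pi/8$ below the real axis. For real $p\ne0$ and $\tau={\rm sgn}\,p$, set
\begin{equation}\label{sol}
f_p(t,r)=\frac{e^{iZ\omega t}}{(2\pi)^{3/2}}\int_{\mathcal C}
\frac{\Gamma(-\rho)}{A(\epsilon)}\,(ipt_c)^\rho\,R_\epsilon\Big(\frac{r}{|t_c|}-i\tau0\Big)\,d\epsilon ,
\end{equation}
with the principal branch of the power. The recurrence (\ref{rec}) gives $|R_\epsilon|\le Ce^{C|\epsilon|}$ for small $x$, and Gronwall's inequality extends this bound, locally uniformly, to all $x\neq1$. On the two rays, Stirling's formula gives $\Gamma(-\rho)=O(e^{-|\epsilon|\ln|\epsilon|/C})$. In view of (\ref{low}), the integral converges absolutely and solves the Dirac equation off the horizon.

Next we integrate (\ref{sol}) against a smooth $a(p)$ with compact support in $\tau p>0$, and insert a factor $e^{-\delta\epsilon^2}$. For $\delta>0$ the same bounds allow us to move the contour to the real axis, where
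\[
R_\epsilon(x-i\tau0)=\sqrt{2\pi}\,A\,\big(F^1_\epsilon+e^{i\pi\tau\rho}F^2_\epsilon\big).
\]
As $\delta\to0$, the integral over $\mathcal C$ converges pointwise, by domination, and the real one converges in norm. Thus $\int af_p\,dp$ is the normalizable solution, on the whole half-line, with the amplitudes
\begin{equation}\label{trans}
a_1=\frac{\Gamma(-\rho)}{2\pi}e^{-i\pi\tau\rho/2}\int a(p)|p|^\rho dp,\qquad a_2=e^{i\pi\tau\rho}a_1 .
\end{equation}
We substitute these in (\ref{prof}) and use Mellin's integral $\int\Gamma(-\rho)z^\rho d\epsilon=2\pi e^{-z}$, valid for ${\rm Re}\,z>0$. The passage to imaginary $z$ is allowed because the integral in (\ref{trans}) decreases rapidly in $\epsilon$. The outcome is $\xi(w)=(2\pi)^{-1/2}\int a(p)e^{-ipw}dp$.

The unitarity of the Fourier transform now gives the main result. {\em For every mass and every $|Z|<1$, the spinors defined by (\ref{ansatz}) and (\ref{sol}) are eigenspinors of $\mathcal P$ with eigenvalue $p$, and
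\begin{gather}
\langle\psi_{p,\kappa,m_j},\psi_{p',\kappa',m_j'}\rangle=\delta(p-p')\,\delta_{\kappa\kappa'}\delta_{m_jm_j'},\\
\sum_{\kappa,m_j}\int_{-\infty}^\infty dp\;\psi_{p,\kappa,m_j}(t,\vec x)\,\psi^\dagger_{p,\kappa,m_j}(t,\vec x\,')
=e^{-3\omega t}\delta^3(\vec x-\vec x\,').
\end{gather}}

For $Z=0$ and $p>0$ the waves of \cite{CRC} are
\[
f^\pm=\tfrac12\,p\sqrt{\pi r|t_c|}\;e^{\pm\pi k/2}H^{(1)}_{\frac12\mp ik}(p|t_c|)\,J_{|\kappa\pm\frac12|}(pr),
\]
where in our conventions $f^-$ carries an extra factor ${\rm sgn}\,\kappa$. The large-argument forms of the cylinder functions show that their profile is $e^{-ipw}/\sqrt{2\pi}$ times a constant phase. Since the profile determines the solution, they coincide with (\ref{sol}) up to that phase. In this case (\ref{trans}) is the relation between spherical momentum and energy waves that was missing in \cite{C20}.

We turn to the atom, taking $m>0$ and $0<Z<1$. Its levels are the complex zeros of $A$. At these the wave $F^1_\epsilon$ has poles and the regular solution is analytic across the horizon. In flat space the levels are labelled by $\kappa$ and $n=0,1,\dots$, with $n\ge1$ if $\kappa>0$. We put
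\begin{equation}
\nu=n+\gamma,\qquad N=\sqrt{\nu^2+Z^2},\qquad E_0=\frac{m\nu}{N},\qquad\mu=\frac{mZ}{N}.
\end{equation}
Let $G_0$ be the real normalized eigenfunction of the flat Hamiltonian $H_0$ with eigenvalue $E_0$. Its explicit form (\cite{BLP}, \S36) gives
\begin{equation}\label{tail}
|G_0|^2\sim D\,y^{2\nu}e^{-2\mu y}\quad(y\to\infty),\qquad
D=\frac{\mu\,(1-\kappa/N)\,(2\mu)^{2\nu}}{n!\,\Gamma(n+2\gamma+1)} .
\end{equation}

The second limit is $\omega\to0$, with $E$ near $E_0$. Let $M=m/\cosh s$, $q=\sqrt{E^2-M^2}$ and $\beta=q/(E+M)$. The substitution
\[
G^+=\beta^{-1/2}(\Theta_1+\Theta_2),\qquad G^-=i\beta^{1/2}(\Theta_1-\Theta_2)
\]
brings $H_\omega G=EG$ to the form (\ref{LG}), with
\begin{equation}\label{S}
S'=\frac q\omega+\frac{ZE\coth s}{q},\qquad
b_{1,2}=-\frac{EM'}{2q^2}-\frac{\kappa\mp iZm/q}{\sinh s}.
\end{equation}
For $E=E_0$ there is a turning point $s_0>0$, where $\cosh s_0=m/E_0$. We fix $s_1<s_0<s_2$ so close to it that
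\begin{equation}\label{close}
3m(s_2-s_1)<\int_0^{s_1}|q|\,ds .
\end{equation}

We use two paths that avoid $s_0$. Both come along a ray of inclination $\pi/4$ to a point $s_*$ with ${\rm Im}\,s_*=\pi/4$ and ${\rm Re}\,s_*$ large. The first goes straight on to $s_1$ and then along the real axis towards $0$. The second goes straight to $s_2$.

On the ray $q$ is close to $E_0$. In the half-strip ${\rm Re}\,s>0$, $0<{\rm Im}\,s<\pi/2$ we have ${\rm Im}\,q^2>0$, so $q$ lies in the first quadrant, and $q=i|q|$ on $[0,s_1]$. Hence ${\rm Re}(iq\,ds)\ge|ds|/C$ on both paths. By continuity this holds for all $E$ in a fixed disc around $E_0$. The second term of $S'$ is $O(1+1/|s|)$, so (\ref{LG}) is satisfied with $\eta=\omega$. On both paths the outgoing wave is therefore
\begin{equation}\label{out}
(\Psi^+,\Psi^-)=e^{iS}\big[(\beta^{-1/2},i\beta^{1/2})+O(\omega/{\rm Re}\,s)\big].
\end{equation}

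Write $\mu_E=\sqrt{m^2-E^2}$ and $\nu_E=ZE/\mu_E$, which equal $\mu$ and $\nu$ at $E_0$. We fix the constant in $S$ by requiring $iS-\nu_E\ln(s/\omega)\to0$ as $s\to0$ on the first path. Then $e^{iS}\to y^{\nu_E}e^{-\mu_Ey}$ at fixed $y$. The coefficients of (\ref{stat}) converge to the flat ones, and the error in (\ref{out}) is $O(1/y)$ uniformly in $\omega$. It follows that $\Psi$ converges, uniformly in $E$, to the unique decaying flat solution with this asymptotic form. Likewise $\omega^{-\gamma}G_\epsilon$ converges to the regular flat solution, as its Frobenius series shows.

Their Wronskian, which is $A$ times a nonvanishing holomorphic factor, thus tends to the flat Wronskian. The latter has a simple zero at $E_0$, since its derivative there is a nonzero multiple of $\int|G_0|^2dy$. By Hurwitz's theorem, for small $\omega$ the function $A(E/\omega)$ has exactly one zero $E$ in a small fixed disc around $E_0$, and $E\to E_0$.

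At this zero we scale the solution as $G=\lambda\Psi$ so that $G\to G_0$. Since $|\beta|+|\beta|^{-1}\to2m/\mu$ at $s=0$, Eq.~(\ref{tail}) gives $|\lambda|^2\to\mu D/2m$. Moreover (\ref{out}) gives $|G|\le Ce^{-y/C}$ for $y\le s_1/\omega$. Integration by parts over this interval yields
\[
(E-E_0)\int G_0^TG\,dy=\int G_0^T(H_\omega-H_0)G\,dy+O(e^{-1/C\omega}).
\]
As $|H_\omega-H_0|\le C\omega^2(y+y^2)$, dominated convergence leads to
\begin{equation}\label{shift}
E=E_0-\omega^2\Big\langle\frac\kappa6\,y\sigma_1+\frac m2\,y^2\sigma_3+\frac Z3\,y\Big\rangle+o(\omega^2),
\end{equation}
with the averages taken in $G_0$. These follow from the virial relations \cite{SHA}, obtained by integrating the derivatives of $y^lG_0^T\sigma G_0$ for $\sigma=1,\sigma_3,\sigma_1$. In units $m=1$ they are
\begin{align*}
l\langle y^{l-1}\rangle&=2\kappa\langle y^{l-1}\sigma_3\rangle-2\langle y^l\sigma_1\rangle,\\
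l\langle y^{l-1}\sigma_3\rangle&=2\kappa\langle y^{l-1}\rangle-2E_0\langle y^l\sigma_1\rangle-2Z\langle y^{l-1}\sigma_1\rangle,\\
l\langle y^{l-1}\sigma_1\rangle&=2E_0\langle y^l\sigma_3\rangle+2Z\langle y^{l-1}\sigma_3\rangle-2\langle y^l\rangle.
\end{align*}
Solving them successively for $l=0,\dots,3$, we find
\begin{equation}\label{mom}
\begin{gathered}
\langle y\sigma_1\rangle=\kappa E_0-\frac12,\qquad
\langle y\rangle=\frac{3N^2E_0-\kappa(\kappa E_0+1)}{2Z},\\
\langle y^2\sigma_3\rangle=\frac{E_0}{2\mu^2}\big[N^2(2E_0^2+3)-3\kappa(\kappa+E_0)+1\big].
\end{gathered}
\end{equation}

The width follows from the balance of the current at $s_2$,
\begin{equation}\label{flux}
-2\,{\rm Im}\,E\int_0^{s_2/\omega}|G|^2dy=2\,{\rm Im}\big(\overline{G^+}G^-\big)\Big|_{s_2}
=2|\lambda|^2\big|e^{iS(s_2)}\big|^2[1+o(1)].
\end{equation}
At $s_1$ we have $\omega\ln|G|\to-\int_0^{s_1}|q|ds$. Between $s_1$ and $s_2$, Gronwall's inequality lets $|G|$ grow at most by the factor $e^{3m(s_2-s_1)/\omega}$. By (\ref{close}) this interval contributes an exponentially small amount, so the integral in (\ref{flux}) tends to $1$.

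The value $S(s_2)$ is computed along the fixed path $0\to s_1\to s_*\to s_2$. By (\ref{shift}), replacing $E$ with $E_0$ changes it only by $O(\omega)$. We may then push the path onto the real axis, since $1/q$ is integrable at $s_0$. Only the interval $(0,s_0)$ affects the modulus. With $x=\tanh s$ and $|q|=\sqrt{\mu^2-m^2x^2}$, the two integrals are elementary:
\begin{gather*}
\int_0^{s_0}|q|\,ds=\frac\pi2(m-E_0),\\
ZE_0\int_s^{s_0}\frac{\coth s'}{|q|}\,ds'=\nu\ln\frac{2\mu}{ms}+Z\arctan\frac Z\nu+o(1)\qquad(s\to0).
\end{gather*}
Therefore
\begin{equation}\label{mod}
\ln\big|e^{iS(s_2)}\big|=\nu\ln\frac{2\mu}{m\omega}+Z\arctan\frac Z\nu-\frac{\pi(m-E_0)}{2\omega}+o(1).
\end{equation}

Collecting (\ref{tail}) and (\ref{shift})--(\ref{mod}), we obtain the spectrum. {\em For fixed $m>0$, $0<Z<1$, $n$ and $\kappa$, the Sommerfeld level $E_0$ continues for small $\omega$ into a single simple resonance $E$. As $\omega\to0$,
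\begin{equation}
{\rm Re}\,E=E_0-\frac{\omega^2}{4\mu^2}\Big[E_0(5N^2+1-3\kappa^2)-\kappa\,\frac{m^2+2E_0^2}{m}\Big]+o(\omega^2),
\end{equation}
and its ionization rate is
\begin{equation}\label{rate}
\begin{split}
-2\,{\rm Im}\,E={}&\frac{\mu^2}{m}\,\frac{1-\kappa/N}{n!\,\Gamma(n+2\gamma+1)}
\Big(\frac{4\mu^2}{m\omega}\Big)^{2\nu}\\
&\times\exp\Big[2Z\arctan\frac Z\nu-\frac{\pi(m-E_0)}{\omega}\Big]\,[1+o(1)] .
\end{split}
\end{equation}}

The shift, which is of the kind computed perturbatively in \cite{PA}, removes the degeneracy between $\kappa$ and $-\kappa$. Eq.~(\ref{rate}) proves that the exponent of \cite{VO} holds for every relativistic level, with $E_b=m-E_0$, and determines the factor in front of it. For the ground state at weak coupling the leading term reduces to $128\,E_b^3\,\omega^{-2}e^{-\pi E_b/\omega}$.

Finally, the waves (\ref{sol}) allow a canonical quantization in which the Coulomb field is kept to all orders. The modes with $p>0$ describe particles and those with $p<0$ antiparticles, which for $Z=0$ is the choice of \cite{CRC}. Inside the horizon only the energy waves $f^1_\epsilon$ are present, and for $p<0$ Eq.~(\ref{trans}) gives $|a_2/a_1|^2=e^{2\pi(\epsilon+Z)}$. In this vacuum the static modes thus have the exact occupation number $[e^{2\pi(E+Z\omega)/\omega}+1]^{-1}$. This is the Fermi--Dirac law at the Gibbons--Hawking temperature $\omega/2\pi$ \cite{GH}, with a chemical potential equal to the Coulomb energy $-Z\omega$ at the horizon.

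\end{document}
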